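\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Parametrization of spectral surfaces of periodic multi-diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We parametrize the spectra of periodic GMP matrices, with any number of poles, by conformal maps onto a disk slit along gradient lines of a Blaschke product. The case of two poles is due to Moale and Yuditskii. Our representation is unique, and it extends to sums of Green functions for an arbitrary regular subset of the line. We also give global free coordinates for the spectral curves of periodic self-adjoint $(2m+1)$-diagonal matrices, with no assumption on the genus or on the number of ovals.
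\end{abstract}

\section{Introduction}

This paper gives a conformal parametrization of the spectra of periodic GMP matrices with an arbitrary number of poles. Moale and Yuditskii \cite{MY} found such a parametrization for two poles, that is, for the 5-diagonal SMP (Strong Moment Problem) matrices. These classes have very special spectral surfaces, so we also parametrize the spectral surfaces of general periodic multi-diagonal matrices.

Let $\{e_s\}$ be the standard basis of $\ell^2(\bbZ)$, let $S$ be the shift, and let $H_s$ be the closed span of the $e_j$, $j\le s$. Fix an $N$-periodic sequence of \emph{poles} $\bc=(c_s)$ in $\bar\bbC$, and let $k_c$ be the number of occurrences of $c$ in one period. We assume that $k_\infty>0$ and $k_{\bar c}=k_c$, and we put $\nu=\sum k_c\delta_c$. Denote by $s^+$ the first index after $s$ with $c_{s^+}=c_s$.

Let $A$ be a bounded self-adjoint operator whose spectrum contains no pole. Put $R_c=(c-A)^{-1}$ and $R_\infty=A$. We call $A$ a \emph{GMP matrix with poles $\bc$} if
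\begin{equation}\label{gmp}
R_{c_s}H_{s-1}\subset H_s,\qquad \langle R_{c_s}e_s,e_{s^+}\rangle\ne0\qquad\text{for all } s,
\end{equation}
and we call it \emph{$N$-periodic} if it commutes with $S^N$.

Jacobi matrices correspond to $c_s\equiv\infty$, and SMP matrices to poles alternating between $0$ and $\infty$. The GMP matrices introduced by Yuditskii \cite{Yu}, see also \cite{Ei,ELY}, satisfy \eqref{gmp} with $n$ distinct real poles repeated cyclically. For their usual sign normalization see Remark \ref{signs}.

\begin{problem}
Parametrize the spectra of periodic GMP matrices with given poles.
\end{problem}

For one pole the answer goes back to Marchenko and Ostrovskii \cite{MO}, see \cite{EY}. The quasimomentum maps the upper half-plane $\bbH$ conformally onto a half-strip with vertical slits. The spectrum is the preimage of the base, and the heights of the slits are free parameters.

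For two poles the quasimomentum may have a critical point in $\bbH$. In \cite{MY} it is removed by a square root. This leads to combs bounded by hyperbolas, and to several cases according to the position of the critical points.

For $n$ poles there may be $n-1$ critical points in $\bbH$. The theory in \cite{Yu,Ei} concerns the shortest period $N=n$, where every finite union of intervals is a spectrum if the poles are put at the zeros of its Ahlfors function. We know of no parametrization for $n\ge3$ and general $N$.

We use the following regions. Take distinct points $\zeta_1,\dots,\zeta_n$ in the unit disk $\bbD$ and weights $\kappa_j>0$, and let
\begin{equation}\label{pot}
g(\zeta)=\sum_{j=1}^n\kappa_j\log\left|\frac{1-\bar\zeta_j\zeta}{\zeta-\zeta_j}\right|.
\end{equation}
An arc is \emph{ascending} if $g$ strictly increases along it while the harmonic conjugate of $g$ stays constant. Such an arc follows gradient lines, can turn only at a critical point of $g$, and may end at some $\zeta_j$.

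A \emph{tooth} is a finite tree $K\subset\bar\bbD$, with at least one edge and with its root on the circle $\bbT$, in which every path from the root is ascending. A \emph{comb} is a region
$$
\Pi=\bbD\setminus\bigcup_i K_i,
$$
where the $K_i$ form a nonempty family of disjoint teeth, only finitely many of which meet $\{g>\ep\}$ for each $\ep>0$. The comb is \emph{periodic} if $g=-\log|B|$, where $B$ is a finite Blaschke product, $B=1$ at all the roots, and the zeros of $B$ lying in $\Pi$ have even multiplicity.

A conformal map $u$ of $\bbH$ onto a comb extends continuously to $\bar\bbR$, see Subsection \ref{sub31}. Put $E=u^{-1}(\bbT)$ and define a measure $\nu$ as follows.
\begin{itemize}
\item If $\zeta_j$ lies on a tooth, $\nu$ has mass $\kappa_j$ at the real point $u^{-1}(\zeta_j)$.
\item If $\zeta_j\in\Pi$, it has mass $\kappa_j/2$ at $u^{-1}(\zeta_j)$ and at the conjugate point.
\end{itemize}
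We say that $(g,\Pi,u)$ \emph{represents} $(E,\nu)$.

Call a pair $(E,\nu)$ \emph{admissible} if $E$ is a nonempty closed proper subset of $\bar\bbR$, the domain $\Omega=\bar\bbC\setminus E$ is regular for the Dirichlet problem, and $\nu=\sum k_c\delta_c\neq0$ is a finite sum over points of $\Omega$ with real weights $k_c=k_{\bar c}>0$. Denote the Green function of $\Omega$ by $G(\lambda,c)$.

\begin{theorem}[Main Theorem]\label{main}\leavevmode
\begin{itemize}
\item[\rm(a)] Every triple $(g,\Pi,u)$ represents an admissible pair $(E,\nu)$, and
\begin{equation}\label{green}
g(u(\lambda))=2\sum_c k_c\,G(\lambda,c),\qquad\lambda\in\bbH.
\end{equation}
Every admissible pair has such a representation. It is unique up to a conformal automorphism of $\bbD$.
\item[\rm(b)] Let $\nu$ be the measure of a sequence of poles $\bc$. A set $E$ is the spectrum of an $N$-periodic GMP matrix with poles $\bc$ if and only if $(E,\nu)$ is represented by a periodic comb.
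\end{itemize}
\end{theorem}

For Jacobi matrices $B=\zeta^N$ and the teeth are radial. This is the exponential of the classical comb, compare \cite{An}. For two poles all the cases of \cite{MY} belong to one family, see Remark \ref{smp}. Theorem \ref{coord} below complements the Main Theorem: for prescribed poles it identifies the set of all spectra with a finite disjoint union of explicit products of intervals.

We turn to general multi-diagonal matrices. Let $J$ be self-adjoint and commute with $S^d$. Assume that $J_{ij}=0$ for $|i-j|>m$ and that $J_{s+m,s}>0$. Let $J(w)$ be the action of $J$ on the sequences with $x_{s+d}=wx_s$. The spectral curve is the zero set of
$$
F_J(z,w)=\det(z-J(w)).
$$
Let $\cF$ be the set of all $F_J$, for fixed $m$ and $d$. In \cite{MY}, where $m=2$, the surface is assumed to have the maximal number of ovals and an additional real symmetry. We assume neither.

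Put $q=\gcd(m,d)$. Let $\cV$ be the set of Laurent polynomials
$$
F=\sum_{a\ge0,\ ma+d|b|\le md}f_{a,b}z^aw^b,\qquad f_{a,-b}=\overline{f_{a,b}},
$$
such that
\begin{equation}\label{edge}
\sum_{ma+db=md}f_{a,b}z^a=\prod_{i=1}^q\bigl(z^{d/q}-\rho_i\bigr)
\quad\text{with}\quad 0<\rho_1\le\dots\le\rho_q .
\end{equation}
The $\rho_i$ and the coefficients with $b\ge0$, $ma+db<md$ are free coordinates on $\cV$. By Pick's formula its real dimension is $m(d+1)$.

Write $F=F_0(z)+F_1(z,w)$, where $F_0$ is the mean of $F$ over $w\in\bbT$, and let $\cV_1=\{F_1:F\in\cV\}$. For $F\in\cF$ and $w\in\bbT$ let $z_1(w)\le\dots\le z_d(w)$ be the zeros of $F(\cdot,w)$. We say that \emph{the bands do not overlap} if $\max z_j\le\min z_{j+1}$ for all $j$.

\begin{theorem}\label{general}\leavevmode
\begin{itemize}
\item[\rm(a)] $\cF$ consists of those $F\in\cV$ for which $F(\cdot,w)$ has only real zeros for all $w\in\bbT$.
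\item[\rm(b)] If the bands do not overlap, then $F_0$ has simple real zeros $x_1<\dots<x_d$, and
\begin{equation}\label{heights}
\cosh h_j=\max_{x_j\le x\le x_{j+1}}\ \frac{|F_0(x)|}{\max_{w\in\bbT}\,(-1)^{d-j+1}F_1(x,w)}
\end{equation}
defines numbers $h_j\ge0$. The map $F\mapsto(F_1,\sum x_j,h_1,\dots,h_{d-1})$ is a bijection of this part of $\cF$ onto $\cV_1\times\bbR\times[0,\infty)^{d-1}$.
\item[\rm(c)] Let $d\ge2$, and put
\begin{gather*}
\pi(F)=\exp\Bigl(-\frac{f_{d-2,0}}{d(d-1)}\,\partial_z^2\Bigr)F,\\
\delta(F)=\min\{|F(x,w)|:\ w\in\bbT,\ \partial_zF(x,w)=0\}.
\end{gather*}
Then $(\pi,\delta)$ is a homeomorphism of the whole set $\cF$ onto
$$
\{F\in\cV:f_{d-2,0}=0\}\times[0,\infty).
$$
\end{itemize}
\end{theorem}

For $m=1$ the $h_j$ are the Marchenko--Ostrovskii heights. Thus (b) extends that parametrization to every bandwidth, and it covers every $J$ whose spectrum has $d$ components.

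Part (a) is the starting point rather than the novelty. For nonsingular curves it belongs to the theory of van Moerbeke and Mumford \cite{MvM}, and it is a periodic analogue of the determinantal representations in \cite{HV,Ha}. We prove it because we need singular and reducible curves as well.

When the bands overlap, (c) provides only one height, and for general curves we do not obtain a conformal model.

The paper is organized as follows. Section \ref{s2} passes from matrices to spectral surfaces and back. Section \ref{s3} contains the proof of the Main Theorem. Free parameters are constructed in Section \ref{s4}.

\section{Spectral surfaces and their functional models}\label{s2}

Let $M$ have finitely many nonzero diagonals and commute with $S^d$. Its action on the sequences with $x_{s+d}=wx_s$ is given by the matrix
$$
M(w)_{ij}=\sum_l M_{i,j+ld}\,w^l,\qquad 1\le i,j\le d,
$$
where $M_{ij}=\langle Me_j,e_i\rangle$. The map $M\mapsto M(w)$ is multiplicative. If $M$ is self-adjoint, then $M(w)$ is Hermitian for $w\in\bbT$, and $\sigma(M)$ is the union of the spectra of these matrices.

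\begin{theorem}\label{disc}
A set $E\subset\bbR$ is the spectrum of an $N$-periodic GMP matrix with poles $\bc$ if and only if there is a real rational function $T$ with divisor of poles $\nu$ such that
$$
E=\{\lambda\in\bar\bbC:\ T(\lambda)\in[-2,2]\}.
$$
\end{theorem}

We call such a $T$ a \emph{discriminant}. For simple real poles compare \cite{Yu,Ei}. Both this theorem and Theorem \ref{general}(a) rest on a functional model in Hardy spaces, of the kind used in \cite{SY,MY}.

Let $F$ be a polynomial in $z,w,w^{-1}$, monic of degree $d$ in $z$, whose zeros in $z$ are real for $w\in\bbT$. Let $\cR$ be the disjoint union of the compact Riemann surfaces of its irreducible factors, repeated according to multiplicity. On $\cR$ the function $w$ has degree $d$, and $z$ has poles only where $w=0$ or $w=\infty$.

The function $w=e^{it}$ is unramified over $\bbT$. Indeed, a Puiseux series in $t-t_0$, all of whose branches are real for real $t$, contains no fractional powers. Hence $\cR_+=\{|w|<1\}$ is a finite union of bordered Riemann surfaces. Let $L^2=L^2(\partial\cR_+,|dw|/2\pi)$.

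For a divisor $D$ on $\cR_+$ let $H^2(D)$ be the closure in $L^2$ of the functions $f$, meromorphic on $\overline{\cR_+}$, with $(f)+D\ge0$. By Cauchy's formula, the Laurent coefficient of order $-D(p)$ at a point $p\in\cR_+$ is a bounded functional on $H^2(D)$. It is not zero, since every divisor on a bordered surface is principal. Its kernel is $H^2(D-p)$.

Choose a $d$-periodic sequence of points $p_s$ such that $p_1+\dots+p_d$ is the divisor of zeros of $w$. Define $D_s$ by $D_0=0$ and $D_s-D_{s-1}=p_s$.

\begin{lemma}\label{model}
There is an orthonormal basis $\{e_s\}$ of $L^2$ with $e_{s+d}=w^{-1}e_s$ and $H_s=H^2(D_s)$. The matrix $M$ of multiplication by $z$ in this basis is self-adjoint, multi-diagonal and $d$-periodic, and $\det(z-M(w))=F$.

Let $f$ be meromorphic on $\overline{\cR_+}$ with divisor of poles at most $D_t-D_s$, where $t>s$. Then $fH_s\subset H_t$. If also $p_t=p_s$, and the order of the pole of $f$ at this point is exactly $(D_t-D_s)(p_s)$, then $\langle fe_s,e_t\rangle\ne0$.
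\end{lemma}

\begin{proof}
Take unit vectors $e_s\in H^2(D_s)\ominus H^2(D_{s-1})$ for $1\le s\le d$. The unitary operator $w^{-1}$ maps $H^2(D_s)$ onto $H^2(D_{s+d})$, so $e_{s+d}=w^{-1}e_s$ extends this choice to all $s$. The resulting system is orthonormal.

In terms of Fourier coefficients, orthonormality says that for almost every $\omega\in\bbT$ the matrix
\begin{equation}\label{unitary}
\bigl(e_s(p)\bigr),\qquad 1\le s\le d,\quad w(p)=\omega,
\end{equation}
is unitary. A function orthogonal to all $e_s$ is orthogonal to $e_1,\dots,e_d$ on almost every fiber of $w$, and so it vanishes. Thus we have a basis, and consequently $H_s=H^2(D_s)$.

The inclusion $fH_s\subset H_t$ is now clear. The function $e_s$ has exactly the order $-D_s(p_s)$ at $p_s$. Under the additional assumption this gives $fe_s\notin H_{t-1}$.

The function $z$ is real on $\partial\cR_+$, so $M$ is self-adjoint. It is multi-diagonal by the inclusion for $f=z$, and periodic because $z$ commutes with $w$. Conjugating $ze_j=\sum_iM_{ij}e_i$, we see that $x_s=\overline{e_s(p)}$ satisfies $Mx=z(p)x$ and $x_{s+d}=w(p)x_s$. By \eqref{unitary}, the eigenvalues of $M(\omega)$, with multiplicities, are the numbers $z(p)$ with $w(p)=\omega$. These are the zeros of $F(\cdot,\omega)$.
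\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $T=P/Q$ be a discriminant, with $P$ monic of degree $N$. Take
$$
F=P(\lambda)-Q(\lambda)(w+1/w).
$$
The equation $T=w+1/w$, $|w|<1$, defines a holomorphic function $w$ on $\Omega$ with divisor of zeros $\nu$. Thus $\lambda$ identifies $\cR_+$ with $\Omega$. Apply Lemma \ref{model} with $p_s=c_s$, and with $f=(c_s-\lambda)^{-1}$, or $f=\lambda$ if $c_s=\infty$. We obtain \eqref{gmp} for the multiplication by $\lambda$, whose spectrum is $E$.

Conversely, let $A$ be an $N$-periodic GMP matrix. By \eqref{gmp},
\begin{equation}\label{corner}
(R_c)_{ij}=0\quad\text{whenever}\quad j<s<i\ \text{ for some $s$ with } c_s=c .
\end{equation}
Since $R_c^*=R_{\bar c}$, every $R_c$ is multi-diagonal.

We claim that, as $w\to0$, exactly $k_c$ eigenvalues of $A(w)$ tend to $c$. Fix $c$. Let $\chi(i)-\chi(i-1)$ be $1$ if $c_i=c$, and $0$ otherwise. Put $w=\ep^{k_c}$ and $x_i=\ep^{\chi(i)}y_i$, so that $y$ is $N$-periodic. In the variables $y$ the entries of $R_c$ are multiplied by $\ep^{\chi(j)-\chi(i)}$.

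By \eqref{corner}, a nonzero entry has $\chi(i)-\chi(j)\le1$, with equality only if $i$ is the first occurrence of $c$ after $j$. Hence $\ep R_c(w)$ has a limit in these variables. The limit maps $\bbC^N$ into the span of the $k_c$ coordinate vectors with $c_i=c$. By \eqref{gmp} it permutes these vectors cyclically, with nonzero weights. So $k_c$ eigenvalues of $R_c(w)$ tend to infinity, and at least $k_c$ eigenvalues of $A(w)$ tend to $c$. Since $\sum k_c=N$, the claim follows.

Shift the indices so that $c_0=\infty$. By \eqref{corner}, negative powers of $w$ occur in $A(w)$ only as $w^{-1}$ and only in the last column. By symmetry, positive powers occur only as $w$ and only in the last row. Therefore
$$
\det(\lambda-A(w))=P(\lambda)-Q_1(\lambda)w^{-1}-\overline{Q_1(\bar\lambda)}\,w,
$$
with $P$ real and monic of degree $N$. The eigenvalues depend on $w$, so $Q_1\not\equiv0$.

Multiply by $w$ and let $w\to0$. By the claim, the zeros of $Q_1$ are the finite poles $c$, with multiplicities $k_c$. Thus $Q_1=\eta Q$ with $|\eta|=1$ and $Q$ real. We have $P(c)\ne0$ because $c\notin\sigma(A)$. Hence $T=P/Q$ has divisor of poles $\nu$, and the eigenvalues of $A(w)$, $w\in\bbT$, are the solutions of $T=2\operatorname{Re}(\eta/w)$.
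\end{proof}

\begin{remark}\label{signs}
In \cite{Yu,Ei} the poles and the matrix are real, and the inner products in \eqref{gmp} are positive. This does not restrict the spectra. For real poles one can choose $e_s(\bar\lambda)=\overline{e_s(\lambda)}$ in the model, which makes the matrix real. Changing the signs of the $e_s$ along each chain $s,s^+,\dots$ then gives positivity, and at most doubles the period.
\end{remark}

\begin{proof}[Proof of Theorem \ref{general}{\rm(a)}]
Put $m'=m/q$ and $d'=d/q$. Given $J$, substitute $w=\ep^d$ and $x_i=\ep^iy_i$. As $\ep\to0$, the matrix $\ep^mJ(w)$ tends, in the variables $y$, to a weighted shift by $m$ on $\bbZ/d\bbZ$. This shift has $q$ cycles of length $d'$, and the products $\rho_i$ of the weights along them are positive. Hence $F=F_J$ satisfies
\begin{equation}\label{limit}
\ep^{md}F(\ep^{-m}z,\ep^d)\to\prod_{i=1}^q(z^{d'}-\rho_i).
\end{equation}
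The monomial $z^aw^b$ acquires here the factor $\ep^{md-ma+db}$. Also $F$ is real for $z\in\bbR$, $w\in\bbT$. These facts give $F\in\cV$. The zeros are real because $J(w)$ is Hermitian.

Conversely, let $F\in\cV$ have real zeros for $w\in\bbT$. Then \eqref{limit} holds, so at each zero of $w$ on $\cR$ the function $z^{d'}w^{m'}$ takes one of the values $\rho_i$. Since $d'$ and $m'$ are coprime, there is a positive divisor $\Delta$ of degree $q$ such that $w$ has divisor of zeros $d'\Delta$, and $z$ has divisor of poles $m'\Delta$ in $\cR_+$.

List the points of $\Delta$ as a $q$-periodic sequence $p_s$. Then $D_{s+m}-D_s=m'\Delta$ and $p_{s+m}=p_s$. By Lemma \ref{model}, multiplication by $z$ is a $(2m+1)$-diagonal matrix $J$ with $F_J=F$ and $r_s:=J_{s+m,s}\ne0$.

Since $e_{s+md'}=w^{-m'}e_s$, we have
$$
\Bigl(z^{d'}w^{m'}-\prod_{i=0}^{d'-1}r_{s+im}\Bigr)e_s\in H_{s-1}.
$$
So this product equals $(z^{d'}w^{m'})(p_s)>0$. Thus the product of the $r_s$ along each cycle of the shift by $m$ on $\bbZ/d\bbZ$ is positive. Multiplying the $e_s$ by a $d$-periodic sequence of unimodular constants makes all $r_s$ positive and does not change $F_J$.
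\end{proof}

\section{Proof of the Main Theorem}\label{s3}

We do not try to make the quasimomentum univalent. Instead we sew each gap of $E$ to itself, and show that the surface so obtained is a disk. The sewing rule is the coding of a plane tree by its contour function, familiar in probability \cite{LG}. Trees and graphs of trajectories were used to describe moduli of hyperelliptic curves by Bogatyrev \cite{Bo}.

\subsection{From a comb to a set}\label{sub31}

The gradient of $g$ does not vanish on $\bbT$. So for small $\ep$ the set $\{g>\ep\}$ is a Jordan domain. It meets finitely many teeth, each in a tree attached to its boundary at one point. Hence $\Pi$ is an increasing union of simply connected domains, and is itself simply connected.

If there are infinitely many teeth, their diameters tend to zero. Thus $\partial\Pi$ is locally connected, and by Carath\'eodory's theorem \cite[Ch.~2]{Po} the map $u$ extends continuously to $\bar\bbR$. Put $G=\frac12\,g\circ u$.

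Near a point of $K_i\cap\bbD$ with $l$ incident branches, $\Pi$ consists of $l$ sectors bounded by analytic arcs. The map $u^{-1}$ takes each closed sector homeomorphically onto a half-neighborhood of a real point. It follows that $u^{-1}(K_i\cap\bbD)$ is a gap $I$ of $E$. As $x$ runs through $I$, the point $u(x)$ goes once around the tree, from the root to the root.

Between two visits of the same point, $u(x)$ stays in the part of the tree above that point. Between visits of two different points, it passes through the last common point of the paths that join them to the root. Since $g$ increases away from the root, for $s,t\in I$ we get
\begin{equation}\label{sew}
u(s)=u(t)\quad\Longleftrightarrow\quad G(s)=G(t)=\min_{[s,t]}G,
\end{equation}
where $[s,t]$ is the segment of $I$ between $s$ and $t$. A point $\zeta_j$ on a tooth is a leaf, so it has a single preimage.

Extend $G$ by $G(\bar\lambda)=G(\lambda)$. Its harmonic conjugate is locally constant on the gaps away from the poles, so $G$ is harmonic across them by reflection.

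Near $\zeta_j$ there is a local coordinate $\omega$ with $g=-\kappa_j\log|\omega|$. If $\zeta_j\in\Pi$, then $\omega\circ u$ is a local coordinate at $u^{-1}(\zeta_j)$. If $\zeta_j$ is on a tooth, the tooth is a radius in the coordinate $\omega$, and $\sqrt{\omega\circ u}$ extends by reflection to a local coordinate at $u^{-1}(\zeta_j)$. In both cases $G$ has a logarithmic pole of weight $k_c$, as prescribed by $\nu$.

Finally, $G$ is continuous near $E$ and vanishes exactly on $E$. So it is a barrier, $\Omega$ is regular, and \eqref{green} follows from the maximum principle.

\subsection{Sewing the gaps}\label{sub32}

Let $(E,\nu)$ be admissible, and let $G=\sum k_cG(\cdot,c)$. After a real M\"obius transformation we may assume that $\infty$ lies in $\Omega$ and is not a pole. Then
$$
G(\lambda)=C+\int_E\log|\lambda-t|\,d\mu(t)-\sum_c k_c\log|\lambda-c|
$$
with a positive measure $\mu$.

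Let $a$ be the left end of a gap. The function $\int(x-t)^{-1}d\mu(t)$ decreases on the gap, so $G'(x)$ has a limit in $(-\infty,+\infty]$ as $x\downarrow a$. By Hopf's lemma this limit is positive. The right end is similar. Between the poles $G$ is analytic and nonconstant, and near them it is monotone on each side. Hence \emph{$G$ has finitely many critical points in each gap}.

For $s,t$ in the same gap write $s\sim t$ if the right-hand side of \eqref{sew} holds. This is an equivalence relation with finite classes. The quotient of a gap is a finite tree with its root removed, and $G$ increases from $0$ along every path from the root. Let
$$
Y=\overline{\bbH}\setminus E,\qquad X=Y/\!\sim,
$$
where the closure is taken in $\bar\bbC$.

\begin{lemma}\label{surface}
The conformal structure of $\bbH$ extends to $X$, and $X$ is conformally equivalent to $\bbD$. Under this equivalence $2G$ becomes a function of the form \eqref{pot}. Its weights are $k_c$ for the real poles and $2k_c$ for the poles in $\bbH$.
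\end{lemma}

\begin{proof}
Let $x_1<\dots<x_l$ be a class in a gap, with finite value $2G=\gamma$. Then $2G>\gamma$ between consecutive $x_i$. Also $2G<\gamma$ immediately to the left of $x_1$ and to the right of $x_l$; otherwise, since $G\to0$ at the ends of the gap, the class would contain another point.

Near $x_i$ let $\Theta$ be the analytic continuation of $2G$ from the real axis. By symmetry $\operatorname{Re}\Theta=2G$. Let $\alpha_i$ be the order of the zero of $\Theta-\gamma$ at $x_i$. Then $\Theta-\gamma$ turns a half-neighborhood of $x_i$ into a sector of angle $\pi\alpha_i$.

The relation $\sim$ glues the right edge of the $i$-th sector to the left edge of the next one, and the right edge of the last sector to the left edge of the first. These gluings preserve $\Theta$. The sectors therefore form a disk on which $\Theta$ is single-valued. Its total angle is $2\pi\beta$ for an integer $\beta$, and $(\Theta-\gamma)^{1/\beta}$ is a chart.

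A real pole $c$ is a class by itself. Near it $G=-k_c\log|\phi|$, where $\phi$ is a local coordinate that is real on the real axis. The relation identifies $\phi$ with $-\phi$ for real $\phi$. So $\phi^2$ is a chart, and $2G=-k_c\log|\phi^2|$.

With these charts $X$ is a Riemann surface. The function $2G$ is harmonic on it, except for logarithmic poles with the stated weights.

Next, $X$ is simply connected. The trees are locally finite in $X$, so any loop can be deformed to meet them at finitely many points. It then lifts to $Y$ with finitely many jumps, each from a point $s$ to an equivalent point $t$. Fill each jump with the segment $[s,t]$. In $X$ this inserts a loop contained in a tree, which does not change the homotopy class. The lifted path is now a loop in the simply connected space $Y$.

The function $G$ is positive, superharmonic and nonconstant on $X$. By the uniformization theorem, $X$ is equivalent to $\bbD$. Since $\Omega$ is regular, the sets $\{G\ge\ep\}$ are compact in $Y$, and hence in $X$. So the transplanted function $2G$ tends to zero at $\bbT$. By the maximum principle it has the form \eqref{pot}.
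\end{proof}

Let $u:Y\to\bbD$ be the quotient map followed by this equivalence, so that $g\circ u=2G$. The function $\Theta$ is real on the gaps. Thus the image of a gap is a tree made of gradient lines of $g$, and $g$ increases away from its free end.

The free end is a gradient line on which $g\to0$, so it lands at a point of $\bbT$. Adding this point we get a tooth. Different gaps have disjoint images in $\bbD$. Only one gradient line lands at a given point of $\bbT$, so their roots are different too. The compact set $\{G\ge\ep\}$ meets only finitely many gaps.

Hence $\Pi=u(\bbH)$ is a comb. By continuity $g\circ u=2G$ on $\bar\bbR$, so $E=u^{-1}(\bbT)$, and $(g,\Pi,u)$ represents $(E,\nu)$.

\subsection{Uniqueness}

Let $(g_1,\Pi_1,u_1)$ be any representation of $(E,\nu)$. By Subsection \ref{sub31}, $g_1\circ u_1=2G$, the gaps correspond bijectively to the teeth, and \eqref{sew} holds for $u_1$. So $u_1$ induces a continuous bijection $X\to\bbD$. It is holomorphic outside a locally finite union of analytic arcs, and therefore everywhere. Thus $u_1\circ u^{-1}$ extends to an automorphism of $\bbD$. This completes the proof of part (a).

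\subsection{Periodic combs}

By Theorem \ref{disc} it remains to show that $(E,\nu)$ has a discriminant if and only if it is represented by a periodic comb.

Let $T$ be a discriminant. Then $E$ is a finite union of nondegenerate intervals, so the pair is admissible. Write $T=w+1/w$ with $|w|<1$ in $\Omega$. Then $-\log|w|=G$.

The weights $\kappa_j$ are integers, and they are even when $\zeta_j\in\Pi$. So $g=-\log|B|$ for a Blaschke product $B$. Since $|B\circ u|=|w|^2$, we can normalize $B$ so that
\begin{equation}\label{square}
B\circ u=w^2 .
\end{equation}
On the gaps $w$ is real. Hence $B\ge0$ on the teeth, and $B=1$ at their roots.

Conversely, let the comb be periodic. The zeros of $B\circ u$ in $\bbH$ have even multiplicity, so \eqref{square} defines a holomorphic function $w$ in $\bbH$, continuous up to $\bar\bbR$. The argument of $B$ is constant along ascending arcs, so $B\ge0$ on the teeth. Thus $w$ is real on the gaps and unimodular on $E$.

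It follows that $T=w+1/w$ is real or infinite on $\bar\bbR$, and extends by reflection to a real rational function. By \eqref{green} its divisor of poles is $\nu$. Finally, $T\in[-2,2]$ exactly where $|w|=1$, that is, on $E$. The Main Theorem is proved.

\begin{remark}\label{smp}
For SMP matrices of period $2k$ we may put the zeros of $B$ at $\pm a$, $0<a<1$. Then
$$
B(\zeta)=\eta\left(\frac{\zeta^2-a^2}{1-a^2\zeta^2}\right)^k,\qquad|\eta|=1,
$$
and the origin is the only critical point of $g$ in $\bbD$. The cases of \cite{MY} correspond to the position of the teeth relative to the origin.

If no tooth contains it, the origin is the image of the complex critical point, and $B(0)=e^{-2(h_0^2+i\omega_0)}$ in the notation of \cite{MY}. A tooth that forks at the origin gives the T-shaped cut. One that ends or turns there gives a multiple real critical point. One whose two arms end at $\pm a$ gives a spectrum lying on a half-axis.
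\end{remark}

\section{Free parameters for spectral curves}\label{s4}

In the first two subsections we use the following fact.

\begin{lemma}\label{cover}
A continuous, locally injective and proper map from a nonempty connected open subset of $\bbR^l$ to a convex open subset of $\bbR^l$ is a homeomorphism.
\end{lemma}

\begin{proof}
By invariance of domain the map is a local homeomorphism. Being proper, it is a covering, and the base is simply connected.
\end{proof}

Farkas, Nagy and R\'ev\'esz \cite{FNR} use this scheme to prove a general homeomorphism theorem for interval maxima. In their theorem one weight, bounded above, is used on all the intervals. Our weights either have poles or change from one interval to the next, so we give direct proofs.

\subsection{GMP matrices with prescribed poles}

Fix $\nu$, and let $Q=\prod_{c\ne\infty}(\lambda-c)^{k_c}$. The pair $(E,\nu)$ determines $|w|=e^{-G}$, and hence determines the discriminant $T=P/Q$ up to sign. We take $P$ with positive leading coefficient, denoted by $P(\infty)$. The set of spectra is given the topology of the coefficients of $P$.

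Near a real critical point, the preimage of a real interval around the critical value contains nonreal points. So a discriminant has no critical values in $(-2,2)$. In particular, the zeros $x_1<\dots<x_N$ of $P$ are real and simple.

These zeros cut $\bar\bbR$ into arcs $I_j=(x_j,x_{j+1})$, $j<N$, and $I_N\ni\infty$. The \emph{type} of $P$ is the list of the numbers of its zeros in the intervals into which the real poles cut $\bbR$. The type determines which arcs contain poles, and also the interval $\Lambda$ that contains $x_1$. Put
$$
v_j=\max_{I_j}|T|\quad\text{if $I_j$ contains no pole},\qquad
v_j=\prod_{c\in I_j}|P(c)|\quad\text{otherwise}.
$$
The product is over the distinct poles in $I_j$.

\begin{theorem}\label{coord}
Every distribution of $N$ zeros among these intervals is the type of a discriminant. For each type, the map $E\mapsto(x_1,v_1,\dots,v_N)$ is a homeomorphism onto $\Lambda\times V_1\times\dots\times V_N$. Here $V_j=[2,\infty)$ if $I_j$ contains no pole, and $V_j=(0,\infty)$ otherwise.
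\end{theorem}

\begin{proof}
Consider all $P=a\prod(\lambda-x_j)$, $a>0$, with simple real zeros of the given type. In the variables $(a,x_1,\dots,x_N)$ they form a convex open set.

We first check that $P/Q$ is a discriminant exactly when $v_j\ge2$ on every arc without poles. Necessity follows from the absence of critical values in $(-2,2)$. If the condition holds, the maximal intervals around the $x_j$ on which $|T|<2$ are disjoint. On each of them $T$ takes all values in $(-2,2)$. Since $\deg T=N$, these values, and by continuity $\pm2$, have no nonreal preimages.

It remains to apply Lemma \ref{cover} to the continuous map $P\mapsto(x_1,v_1,\dots,v_N)$ into $\Lambda\times(0,\infty)^N$. We regard $P$ as a binary form of degree $N$, so that a drop of degree counts as a zero at $\infty$.

\emph{Local injectivity.} Let $P$ and $\tilde P$ be close to a given polynomial and have the same image. There are disjoint closed arcs $I'_1,\dots,I'_N$, free of zeros of both, such that $I_j'$ contains the points used to compute $v_j$ for $P$ and for $\tilde P$. On $I'_j$ the ratio $\tilde P/P$ is positive and continuous. Equality of the $v_j$ forces it to take a value $\le1$ and a value $\ge1$. So $\tilde P-P$ has a zero on each of these $N$ arcs. It has one more zero at $x_1$, and therefore $\tilde P=P$.

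\emph{Properness.} Suppose that the images of $P_i$ converge in $\Lambda\times(0,\infty)^N$. Write $P_i=a_i\hat P_i$, where $a_i>0$ and the coefficient vector of $\hat P_i$ has norm one. Passing to a subsequence, assume that $\hat P_i\to\hat P$, that $a_i\to a\in[0,\infty]$, and that the zeros converge in $\bar\bbR$. The case $a=0$ is impossible, since it gives $v_N\to0$.

Suppose that $a=\infty$, and let $n'$ be the number of arcs that contain poles. An arc without poles must shrink to a point, for otherwise $v_j\to\infty$. Hence $\hat P$ has at most $n'$ distinct zeros. On the other hand, each of the remaining $v_j$ stays bounded, so $\hat P$ vanishes at a pole in each of the $n'$ arcs. It also vanishes at $\lim x_1\in\Lambda$, which is not a pole. This is a contradiction.

Thus $0<a<\infty$. The limit $a\hat P$ does not vanish at the poles in $\bar\bbR$, because the corresponding $v_j$ have positive limits. So no zero tends to a pole. No two zeros collide, since that would give $v_j\to0$. Hence the limit is a polynomial of the same type with simple zeros.
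\end{proof}

On an arc without poles we have $v_j=2\cosh h_j$, where $h_j$ is the maximum of $G$ on that arc. So for $\nu=N\delta_\infty$ we recover the Marchenko--Ostrovskii heights, together with two parameters that fix position and scale.

\subsection{Multi-diagonal matrices whose bands do not overlap}

\begin{proof}[Proof of Theorem \ref{general}{\rm(b)}]
Fix $F_1\in\cV_1$. Then $F=F_0+F_1\in\cV$ for every real monic $F_0$ of degree $d$. For real $x$, the function $F_1(x,\cdot)$ is a real trigonometric polynomial with mean zero. It is not constant, because its coefficient at $w^m$ is $\pm\prod\rho_i$. Hence the denominator $M_j(x)$ in \eqref{heights} is positive and continuous. Also $M_j(x)=O(|x|^{d-1})$ at infinity.

By definition,
\begin{equation}\label{sign}
(-1)^{d-j}F(x,w)\ge0\ \text{ for all }w\in\bbT
\quad\Longleftrightarrow\quad(-1)^{d-j}F_0(x)\ge M_j(x).
\end{equation}
When $F_0$ has simple real zeros, denote the right-hand side of \eqref{heights} by $v_j$.

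Suppose that $F\in\cF$ and the bands do not overlap. No band is a single point, since $F(x,\cdot)\not\equiv0$. So we can choose $y_1<\dots<y_{d-1}$ with $\max z_j\le y_j\le\min z_{j+1}$. The left-hand side of \eqref{sign} holds at $y_j$. Hence $F_0$ has simple real zeros separated by the $y_j$, and all $v_j\ge1$.

Conversely, suppose that $F_0$ has simple real zeros and all $v_j\ge1$. Then \eqref{sign} holds at some points $y_j\in(x_j,x_{j+1})$. The inequalities for $F(y_j,w)$ are strict for all but finitely many $w\in\bbT$. So $F(\cdot,w)$ has $d$ real zeros separated by the $y_j$, first for these $w$ and then, in the weak sense, for all $w\in\bbT$. By part (a), $F\in\cF$, and its bands do not overlap.

Now apply Lemma \ref{cover} to the map
$$
\{x_1<\dots<x_d\}\to\bbR\times(0,\infty)^{d-1},\qquad x\mapsto\Bigl(\sum x_j,v_1,\dots,v_{d-1}\Bigr).
$$
Two nearby polynomials with the same image differ by a polynomial of degree at most $d-2$. As in the preceding proof, this difference has a zero in each of $d-1$ disjoint intervals. So the map is locally injective.

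If $\sum x_j$ stays bounded and $R=\max|x_j|\to\infty$, then some interval $[x_j,x_{j+1}]$ has length comparable to $R$. At its midpoint $|F_0|$ is comparable to $R^d$, so $v_j\to\infty$. If the zeros stay bounded and two of them collide, then some $v_j\to0$. Thus the map is proper, and hence a homeomorphism. Restricting it to $v_j\ge1$ proves (b).
\end{proof}

\subsection{The general case}

We use the backward heat flow $U_\tau=\exp(-\tau\partial_z^2)$. The idea of identifying a space of polynomials by a flow that pushes it into its interior is that of \cite{GKL,Br}.

\begin{proof}[Proof of Theorem \ref{general}{\rm(c)}]
The operators $U_\tau$ act on $\cV$, because they do not change the coefficients in \eqref{edge}. They replace $f_{d-2,0}$ by $f_{d-2,0}-\tau d(d-1)$. So each orbit meets $\{f_{d-2,0}=0\}$ exactly once, at the point $\pi(F)$.

We recall two classical facts. First, $U_1z^l$ is a rescaled Hermite polynomial and has simple real zeros, whereas $U_{-1}z^l$ has nonreal zeros for $l\ge2$.

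Second, if a real polynomial $f$ has only real zeros and $\tau>0$, then $U_\tau f$ has only simple real zeros. Indeed, the operators $1\pm\ep\partial_z$ preserve reality of zeros, and $U_\tau=\lim_k(1-\tau\partial_z^2/k)^k$. If $U_\tau f$ had a zero $x$ of order $l\ge2$, then $\ep^{-l/2}(U_{\tau-\ep}f)(x+\sqrt\ep\,z)$ would tend to a nonzero multiple of $U_{-1}z^l$ as $\ep\downarrow0$. This would give nonreal zeros of $U_{\tau-\ep}f$, which is impossible.

For $F\in\cV$ we have, as $\tau\to+\infty$,
\begin{equation}\label{hermite}
\tau^{-d/2}(U_{\pm\tau}F)(\sqrt\tau\,z,w)\to U_{\pm1}z^d ,
\end{equation}
uniformly in $w\in\bbT$ and locally uniformly in $F$. By part (a), $\cF$ is closed in $\cV$. It follows from these facts that
$$
\{\tau:U_\tau F\in\cF\}=[\tau_*,\infty)
$$
with $\tau_*$ finite, and that $\delta(U_\tau F)\to\infty$ as $\tau\to\infty$.

The function $\delta$ is continuous on $\cF$. It vanishes exactly when $F(\cdot,w)$ has a multiple zero for some $w\in\bbT$. Having simple real zeros for all $w\in\bbT$ is an open condition, so $\delta(U_{\tau_*}F)=0$.

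For $\tau>\tau_*$ the zeros of $f=U_\tau F(\cdot,w)$ are simple. Its critical points $y_j$ are therefore nondegenerate local maxima of $|f|$ on the real line, and
$$
\frac{d}{d\tau}|f(y_j)|=-\operatorname{sign}f(y_j)\,f''(y_j)>0 .
$$
Taking the minimum over $j$ and $w\in\bbT$, we see that $\delta(U_\tau F)$ strictly increases from $0$ to $\infty$ on $[\tau_*,\infty)$. Hence $(\pi,\delta)$ is a continuous bijection.

To see that its inverse is continuous, let $F_i\in\cF$, and suppose that $\pi(F_i)$ and $\delta(F_i)$ converge. Write $F_i=U_{\tau_i}\pi(F_i)$. By \eqref{hermite}, the $\tau_i$ are bounded below because $F_i\in\cF$, and bounded above because the $\delta(F_i)$ are bounded. So every subsequence of $F_i$ has a limit point in $\cF$. By injectivity all these limit points coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} V. Andrievskii, \emph{Constructive function theory on sets of the complex plane through potential theory and geometric function theory}, arXiv:math/0601680.

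\bibitem{Bo} A. Bogatyrev, \emph{Extremal polynomials and Riemann surfaces}, Springer, Heidelberg, 2012.

\bibitem{Br} P. Br\"and\'en, \emph{Spaces of Lorentzian and real stable polynomials are Euclidean balls}, arXiv:2012.04531.

\bibitem{Ei} B. Eichinger, \emph{Periodic GMP matrices}, SIGMA \textbf{12} (2016), 066.

\bibitem{ELY} B. Eichinger, M. Luki\'c and G. Young, \emph{Orthogonal rational functions with real poles, root asymptotics, and GMP matrices}, arXiv:2008.11884.

\bibitem{EY} A. Eremenko and P. Yuditskii, \emph{Comb functions}, arXiv:1109.1464.

\bibitem{FNR} B. Farkas, B. Nagy and Sz. R\'ev\'esz, \emph{A homeomorphism theorem for sums of translates}, arXiv:2112.11029.

\bibitem{GKL} P. Galashin, S. Karp and T. Lam, \emph{The totally nonnegative Grassmannian is a ball}, arXiv:1707.02010.

\bibitem{Ha} C. Hanselka, \emph{Characteristic polynomials of symmetric matrices over the univariate polynomial ring}, arXiv:1610.06634.

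\bibitem{HV} J. W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem{LG} J.-F. Le Gall, \emph{Random trees and applications}, Probab. Surv. \textbf{2} (2005), 245--311.

\bibitem{MO} V. A. Marchenko and I. V. Ostrovskii, \emph{A characterization of the spectrum of the Hill operator}, Mat. Sb. \textbf{97} (1975), 540--606.

\bibitem{MY} I. Moale and P. Yuditskii, \emph{Parametrization of spectral surfaces of a class of periodic 5-diagonal matrices}, arXiv:1112.3219; published as \emph{Spectral sets of periodic matrices related to the strong moment problem}, J. Spectr. Theory \textbf{4} (2014), 23--52.

\bibitem{MvM} P. van Moerbeke and D. Mumford, \emph{The spectrum of difference operators and algebraic curves}, Acta Math. \textbf{143} (1979), 93--154.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

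\bibitem{SY} M. Sodin and P. Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997), 387--435.

\bibitem{Yu} P. Yuditskii, \emph{Killip--Simon problem and Jacobi flow on GMP matrices}, Adv. Math. \textbf{323} (2018), 811--865.

\end{thebibliography}

\end{document}
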